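\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf How Light Can the B-L Gauge Boson Be\\ in Scale-invariant Dilaton Gravity?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider classically scale-invariant B-L models in which the scalar fields that generate the Planck mass also break the gauge symmetry at the tree level. In the minimal model a TeV gauge boson requires $g_{BL}/\sqrt\xi\sim10^{-15}$. We show that such a small coupling can be avoided, and determine how far the gauge boson mass can be lowered without it. With $k=2^m$ U(1) factors and integer charges no larger than $q$, we construct a stable vacuum with $M_B=gM_p\,q^{1-k}k^{-k/2}e^{o(k)}$, factorially below the clockwork value. Sixteen factors, charges at most 2 and $g=0.1$ reach the TeV range. We then prove a lower bound on neutral gauge boson masses, valid for every compact gauge group and every quartic potential whose only massless physical scalar is the dilaton. It shows that the construction is optimal up to the factor $e^{o(k)}$. Finally, we give a ${\rm U}(1)_{B-L}\times{\rm U}(n)$ model with five scalar multiplets in which the potential itself generates a suppression $2^{-n}$. The electroweak scale and the cosmological constant remain tuned.
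\end{abstract}

\section{Introduction}

Classical scale invariance has been studied for a long time as a guide to the origin of mass scales \cite{Bardeen}. In its best-known realization, the minimal B-L model, the symmetry is broken by the Coleman-Weinberg mechanism \cite{Iso}. Oda coupled this model to dilaton gravity and found that B-L is then broken at the tree level, together with scale invariance \cite{Oda}. The gauge boson mass is
\begin{equation}
M_B=\frac{2g_{BL}}{\sqrt\xi}\,M_p ,
\label{minimal}
\end{equation}
where $\xi$ is the non-minimal coupling. The cosmological dynamics of this type of breaking is now well understood \cite{Inertial}. However, a TeV mass in (\ref{minimal}) needs $g_{BL}/\sqrt\xi\sim10^{-15}$, as Ref.~\cite{Oda} pointed out, and the same requirement appears in its sequel \cite{Oda2}.

Outside scale-invariant gravity, the standard way to obtain a light vector from couplings of order one is the clockwork \cite{Clock}. A chain of $k$ U(1) factors, linked by scalars with charges $(1,-q)$ and expectation value $v$, contains a vector of mass about $gv\,q^{1-k}$ \cite{Lee,CG}, and Lee applied it to B-L. For axions, Choi, Kim and Yun noted that a factorial enhancement is possible if the anomaly coefficients are suitably aligned, and gave the corresponding determinant bound \cite{CKY}. Their factorial estimate is statistical, and their explicit models are exponential. In combinatorics, H{\aa}stad and Alon and Vu constructed matrices with entries $\pm1$ or $0,1$ whose inverses have entries of size $k^{(1/2+o(1))k}$ \cite{AV}. In the opposite direction, it is an old result that a weakly coupled theory contains a scalar not much heavier than the scale of symmetry breaking \cite{LW}. The clockwork shows that this scale cannot be identified with the gauge boson mass once several symmetries are broken. We know of no general bound for that case.

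In this article we obtain three results.
\begin{enumerate}
\item We construct a scale-invariant B-L model whose gauge boson is lighter than that of the clockwork chain, for the same number of fields and the same largest charge, by a factor $k^{k/2}e^{-o(k)}$. The estimate, Eq.~(\ref{main}), holds over a range of couplings of order one, with the most general potential.
\item We prove the lower bound (\ref{bound}) for an arbitrary compact gauge group, representation and quartic potential. The first model attains it up to $e^{o(k)}$. We also show that a light vector is never the result of tuning the potential as long as the scalars are heavy.
\item We show that a hierarchy exponential in the rank needs neither a long list of fields nor a chosen charge matrix. It arises spontaneously from five multiplets of ${\rm U}(1)_{B-L}\times{\rm U}(n)$.
\end{enumerate}

The plan of the article is the following. Section 2 defines the class of theories and our Abelian model. In Section 3 we pass to the Einstein frame and find the vacuum and the spectrum. Section 4 contains the general bound, and Section 5 the non-Abelian model. Matter loops are treated in Section 6, and we close with a discussion.

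\section{Our model}

We use the metric $(-,+,+,+)$ and the reduced Planck mass $M_p=2.4\times10^{18}$ GeV. Let $G$ be a compact connected gauge group, additional to that of the standard model, which acts orthogonally on a vector $\phi$ of real standard-model singlets. The Lagrangian density is
\begin{equation}
{\cal L}=\sqrt{-g}\left[\frac12 f(\phi)R-\frac12|D_\mu\phi|^2-V(\phi)-\frac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+L_m\right],
\label{L}
\end{equation}
with $D_\mu=\partial_\mu+A_\mu$ and $f=\phi^T\xi\phi$. The gauge couplings are contained in the invariant inner product $\langle\,,\rangle$ on the Lie algebra $\mathfrak g$. The invariant symmetric matrix $\xi$ has eigenvalues in $[\xi_-,\xi_+]$ with $\xi_->0$. The potential $V$ is an invariant homogeneous quartic, whose size we measure by
\[
\Lambda=\max_{|\phi|=1}|V(\phi)| .
\]
The part $L_m$ contains the standard model and three right-handed neutrinos. We neglect electroweak breaking, so the Higgs doublet is set to zero. Kinetic mixing with hypercharge is removed by shifting the hypercharge field, which does not affect the masses below.

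In our first model $G={\rm U}(1)^k$ with $k=2^m\ge4$. The kinetic matrix $K$ of the gauge fields $A^x_\mu$ is arbitrary within $g_+^{-2}\le K\le g_-^{-2}$. There are $k$ complex scalars $\Phi_a$, $a=0,\dots,k-1$, with integer charges $Q_{ax}$. The fermions carry their usual B-L charges under one factor $x_*$, to be chosen below, and are neutral under the others. All anomalies therefore cancel as in the minimal model.

Let us now define the charges. The use of Fourier analysis on the cube is taken from Ref.~\cite{AV}. The ordering and the choice of signs below are simpler than those used there, and allow any charge bound $q\ge1$.

Label the gauge factors by the points $x\in\{\pm1\}^m$. For $S\subset\{0,\dots,m-1\}$ put $x_S=\prod_{j\in S}x_j$. Let $S_a$ be the set of positions of the ones in the binary expansion of $a$. For $a\ge1$ let $t$ be the smallest element of $S_a$, and put
\[
h=S_a\setminus\{t\},\qquad L=\{0,\dots,t-1\},\qquad p_a=|S_a|,
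\]
so that $S_{a-1}=h\cup L$. Given signs $z\in\{\pm1\}^h$, which depend on $a$, let $I_a(x)$ be 1 if $x_j=z_j$ for all $j\in h$ and $x_tx_L=1$, and 0 otherwise. We define
\begin{equation}
Q_{0x}=1,\qquad Q_{ax}=x_{S_{a-1}}\,[\,q-I_a(x)\,]\quad(a\ge1).
\label{Q}
\end{equation}
Clearly $|Q_{ax}|\le q$.

To fix the signs, take a vector $w=(w_x)$ and its Fourier coefficients $y_S=\sum_xx_Sw_x$, so that $|y|=\sqrt k\,|w|$. We abbreviate $y_{S_a}$ as $y_a$. Then $(Qw)_0=y_0$. Expanding $I_a=2^{-p_a}(1+x_tx_L)\prod_{j\in h}(1+z_jx_j)$ gives, for $a\ge1$,
\begin{equation}
2^{p_a}(Qw)_a=(q2^{p_a}-1)\,y_{a-1}-y_a-\Delta_a(z),
\label{rec}
\end{equation}
where
\[
\Delta_a(z)=\sum_{A\subsetneq h}z_{h\setminus A}\,\bigl(y_{A\cup L}+y_{A\cup\{t\}}\bigr).
\]
Only coefficients with index smaller than $a$ occur in $\Delta_a$. The system is therefore triangular with non-zero diagonal, and $Q$ is invertible for every choice of signs.

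We solve $Qw=(1,0,\dots,0)$ step by step, starting from $y_0=1$. The average of $\Delta_a(z)$ over $z$ vanishes, so at each step we can choose $z$ with $\Delta_a(z)\le0$. To be definite, take the first such $z$ in lexicographic order. Then $y_a\ge(q2^{p_a}-1)y_{a-1}>0$. Since $\sum_ap_a=mk/2$, we obtain
\begin{equation}
y_{k-1}\ge P\equiv\prod_{p=1}^m(q2^p-1)^{\binom mp}=\eta\,q^{k-1}k^{k/2},
\label{P}
\end{equation}
with
\begin{equation}
1\ge\eta=\prod_{p=1}^m\Bigl(1-\frac1{q2^p}\Bigr)^{\binom mp}\ge4^{-(3/2)^m/q}\ge4^{-k^{0.585}/q}.
\end{equation}
Here we used $1-s\ge4^{-s}$ for $0\le s\le\frac12$. In the Fourier basis the model thus resembles a chain whose gear ratios are about $q2^{p_a}$, although no charge exceeds $q$. From now on $w$ denotes this solution, and $x_*$ is a point at which $|w_x|$ is largest.

Because $Q$ is invertible, a gauge-invariant monomial in the scalars contains $\Phi_a$ and $\Phi_a^\dagger$ equally often. The most general couplings are therefore
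\begin{equation}
\frac12f=\sum_a\xi_a\rho_a,\qquad V=\sum_{a,b}\lambda_{ab}\rho_a\rho_b,\qquad\rho_a=\Phi_a^\dagger\Phi_a .
\end{equation}
We allow the symmetric matrix $\lambda$ to range over
\begin{equation}
\lambda_-\le-\lambda_{ab}\le\lambda_+\quad(a\ne b),\qquad(k-1)\lambda_-\le\lambda_{aa}\le(k-1)\lambda_+ ,
\label{box}
\end{equation}
where $\lambda_->0$, and we write $\kappa=\lambda_+/\lambda_-$. We impose a single further condition, that the lowest eigenvalue of $\lambda$ be zero. This is the usual adjustment of the cosmological constant.

\section{Conformal transformation and spontaneous symmetry breakdown}

Let us first consider the general theory (\ref{L}). Under $\tilde g_{\mu\nu}=(f/M_p^2)g_{\mu\nu}$ the gauge kinetic term is unchanged, and the first three terms become
\begin{equation}
\sqrt{-\tilde g}\left[\frac{M_p^2}2\tilde R-\frac12D_\mu\phi^T{\cal G}D^\mu\phi-\frac{M_p^4V}{f^2}\right],\qquad
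{\cal G}=\frac{M_p^2}f\left[1+\frac{6(\xi\phi)(\xi\phi)^T}f\right].
\end{equation}
A flat vacuum is a point $v\ne0$ with $V(v)=0$ and $V'(v)=0$. It breaks scale invariance, and we normalize it by $f(v)=M_p^2$. Invariance of $f$ gives $\xi v\cdot Xv=0$ for $X\in\mathfrak g$. Hence the squared gauge boson masses are the eigenvalues of the form $|Xv|^2$ relative to $\langle X,X\rangle$.

The Hessian $V''(v)$ annihilates the dilaton direction $v$ and the Goldstone directions $\mathfrak gv$. We call the vacuum \emph{gapped} if the Hessian is positive on the orthogonal complement of these directions, and denote its lowest eigenvalue there by $\mu^2$. At the vacuum $1\le{\cal G}\le1+6\xi_+$, so the mass $m_S$ of the lightest massive scalar obeys
\begin{equation}
m_S^2\le\mu^2\le(1+6\xi_+)\,m_S^2 .
\label{mS}
\end{equation}

We now return to the Abelian model. By the Perron-Frobenius theorem, the zero eigenvalue of $\lambda$ is simple and has a positive eigenvector $\bar\rho_a=v_a^2/2$. Using $\lambda\bar\rho=0$, we can write
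\begin{equation}
V=\sum_{a<b}|\lambda_{ab}|\,\bar\rho_a\bar\rho_b\left(\frac{\rho_a}{\bar\rho_a}-\frac{\rho_b}{\bar\rho_b}\right)^2 .
\end{equation}
Thus $V\ge0$. All phases are gauge degrees of freedom, so the flat vacuum is unique up to scale and gauge transformations, and it is a global minimum.

The equation $\lambda_{aa}v_a^2=\sum_{b\ne a}|\lambda_{ab}|v_b^2$, together with (\ref{box}) and $f(v)=M_p^2$, gives
\begin{equation}
\frac{|v|^2}{\kappa k}\le v_a^2\le\frac{\kappa|v|^2}k,\qquad\frac{M_p^2}{\xi_+}\le|v|^2\le\frac{M_p^2}{\xi_-}.
\label{vev}
\end{equation}
With $|\Phi_a|=(v_a+h_a)/\sqrt2$, the quadratic part of $V$ is
\[
\sum_{a<b}|\lambda_{ab}|(v_bh_a-v_ah_b)^2\ge\lambda_-\left[|v|^2|h|^2-(v\cdot h)^2\right].
\]
The vacuum is therefore gapped, with $\mu^2\ge2\lambda_-|v|^2$. Up to powers of $k$, every expectation value and every scalar mass other than the dilaton's is of Planck size.

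Next let $\sigma_1\le\dots\le\sigma_k$ be the singular values of $Q$. The trial vector $w$ gives
\[
\sigma_1\le\frac1{|w|}\le\frac{\sqrt k}P=\frac1{\eta\,(q\sqrt k)^{k-1}} .
\]
Since $Q$ is an invertible integer matrix, $\prod_j\sigma_j\ge1$. Also $\sum_j\sigma_j^2\le q^2k^2$, so the inequality of arithmetic and geometric means yields
\[
\sigma_{j+1}\cdots\sigma_k\le\left(\frac{q^2k^2}{k-j}\right)^{(k-j)/2}\le3^{j/2}(q\sqrt k)^{k-j}.
\]
The cases $j=1$ and $j=2$ give $\sigma_1\ge(q\sqrt k)^{1-k}/\sqrt3$ and $\sigma_2\ge\eta q\sqrt k/3$.

The vector mass form is $\sum_av_a^2(QX)_a^2$. By (\ref{vev}) and the min-max principle, the lightest mass $M_B$ and the next one $M_2$ satisfy
\begin{equation}
\boxed{\ \frac{g_-}{\sqrt{3\kappa\xi_+}}\le\frac{M_B}{M_p}\,q^{k-1}k^{k/2}\le\frac{g_+}\eta\sqrt{\frac\kappa{\xi_-}}\ },\qquad
M_2\ge\frac{\eta qg_-M_p}{3\sqrt{\kappa\xi_+}} .
\label{main}
\end{equation}
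Exactly one vector is factorially light.

This vector is not weakly coupled to matter. The normalized trial vector $w/\sqrt{w^TKw}$ has an $x_*$ component of at least $g_-/\sqrt k$. It makes an angle $\vartheta$ with the lightest eigenvector, where $\sin\vartheta$ is at most the upper bound on $M_B$ divided by $M_2$. The coupling to the B-L current is therefore
\begin{equation}
g_{\rm eff}\ge\frac{g_-}{\sqrt k}-\sqrt2\,g_+\sin\vartheta ,
\end{equation}
and the second term is factorially small.

As an example, take $k=16$ and $q=2$. Then $P=3^4\,7^6\,15^4\,31\simeq1.5\times10^{13}$ and $\eta\simeq0.106$. For $g_\pm=0.1$, $\xi_\pm=1$ and $\lambda_\pm=0.05$ we find
\begin{equation}
0.98\ {\rm TeV}<M_B<16.1\ {\rm TeV},\qquad M_2>1.6\times10^{16}\ {\rm GeV},\qquad g_{\rm eff}\gtrsim0.025 .
\label{example}
\end{equation}
Other couplings change the mass bounds only through the factors displayed in (\ref{main}). A clockwork chain with the same $g$ and $q$ needs more than forty U(1) factors to reach this range.

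\section{Lower bound on the gauge boson mass}

It is natural to ask whether one could do better with a non-Abelian group, with many more scalars, or with a potential that produces a cascade of small expectation values. We therefore consider an arbitrary gapped flat vacuum of (\ref{L}), with unbroken group $G_v$, and put
\[
k={\rm rank}\,G-{\rm rank}\,G_v .
\]

Choose a basis of a Cartan subalgebra in which all scalar charges are integers, and let $g$ be such that the kinetic matrix in this basis is at most $g^{-2}$. Thus $g$ is the smallest gauge coupling. We regard the weights $\nu$ of $\phi$ as vectors in the Cartan subalgebra by means of $\langle\,,\rangle$, and call their maximal length $e$. This is the largest gauge coupling of any scalar. Finally, define the mass scale $\tau$ by
\begin{equation}
\frac1{\tau^2}=\frac{8\Lambda}{\mu^2}+\frac1{|v|^2}\le\frac{8\Lambda}{m_S^2}+\frac{\xi_+}{M_p^2},
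\label{tau}
\end{equation}
where the first term is omitted if there is no massive scalar. We shall prove the following statement.

\medskip\noindent
\emph{Every massive gauge boson that is neutral under a maximal torus of $G_v$ has mass}
\begin{equation}
\boxed{\ M\ge\frac{g\,\tau}{\sqrt{3k}}\left(\frac ge\right)^{k-1}\ }.
\label{bound}
\end{equation}
\emph{For $k=1$ the factor $\sqrt3$ can be dropped.}
\medskip

The bound depends neither on the number of scalars nor on the form of the potential.

The first step is to show that the orbit $Gv$ cannot bend sharply. Take $p,p'\in Gv$ and put $d=p'-p$. The quartic polynomial $V(p+td)$ has double zeros at $t=0$ and $t=1$, and its leading coefficient is $V(d)$. Hence it equals $V(d)\,t^2(1-t)^2$, and
\[
d^TV''(p)\,d=2V(d)\le2\Lambda|d|^4 .
\]
The part of $d$ orthogonal to both $p$ and $\mathfrak gp$ thus has squared length at most $2\Lambda|d|^4/\mu^2$. Moreover $|p'|=|p|$ gives $d\cdot p=-|d|^2/2$. Adding the two contributions, the part of $d$ normal to the orbit at $p$ obeys
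\begin{equation}
|d_N|\le\frac{|d|^2}{2\tau}.
\label{reach}
\end{equation}
In Federer's language \cite{Federer}, the orbit has reach at least $\tau$. We need one standard consequence, which is quickly derived.

Let $z,z'$ lie within a distance $r<\tau$ of the orbit, and let $p,p'$ be nearest points to them. The vectors $z-p$ and $z'-p'$ are normal to the orbit. By (\ref{reach}), both $(z-p)\cdot d$ and $-(z'-p')\cdot d$ are at most $r|d|^2/2\tau$. Their sum is $|d|^2+(z-z')\cdot d$, so
\begin{equation}
|p-p'|\le\frac{|z-z'|}{1-r/\tau}.
\label{Lip}
\end{equation}
In particular the nearest point is unique. The nearest-point map therefore commutes with $G$.

The second step uses charge quantization. Let $X$ be the normalized eigenvector of mass $M>0$, and let $\mathfrak t_v$ be the Lie algebra of the torus in the statement. Then $X$ commutes with $\mathfrak t_v$ and is orthogonal to it. Choose a Cartan subalgebra of $\mathfrak g$ containing both, and let $\mathfrak a$ be the orthogonal complement of $\mathfrak t_v$ in it. We have $\dim\mathfrak a=k$ and $X\in\mathfrak a$.

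Decompose $v=\sum_\nu v_\nu$ into real weight spaces, with $\pm\nu$ identified. Every weight that occurs lies in $\mathfrak a$, and
\begin{equation}
M^2=\sum_\nu\langle\nu,X\rangle^2|v_\nu|^2 .
\label{Msum}
\end{equation}
Suppose that $\nu_1,\dots,\nu_k$ are linearly independent weights in $\mathfrak a$. Their Gram determinant is at least $g^{2k}$ times a positive integer. The $k\times k$ matrix with these rows thus has determinant at least $g^k$ in modulus, and its squared singular values sum to at most $ke^2$. As in Section 3, its smallest singular value is at least $g^k/(\sqrt3\,e^{k-1})$. Consequently
\[
\max_i|\langle\nu_i,X\rangle|\ge\gamma\equiv\frac{g^k}{\sqrt{3k}\,e^{k-1}} .
\]
For $k=1$ we may evidently take $\gamma=g$.

It follows that the weights in $\mathfrak a$ with $|\langle\nu,X\rangle|<\gamma$ do not span $\mathfrak a$. They are all orthogonal to some non-zero $Y\in\mathfrak a$. Let $z$ be the sum of the corresponding components $v_\nu$, including the one of weight zero. Then $z$ is annihilated by $\mathfrak t_v\oplus\mathbb RY$, and (\ref{Msum}) gives $|v-z|\le M/\gamma$.

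Assume now that $M<\gamma\tau$. Then $z$ has a unique nearest point $p$ on the orbit, and $p$ must also be annihilated by $\mathfrak t_v\oplus\mathbb RY$. The stabilizer of $p$ then has larger rank than $G_v$. This is impossible, because the two groups are conjugate. Hence $M\ge\gamma\tau$, which is (\ref{bound}).

Let us look at some consequences. The minimal model has $k=1$, $g=2g_{BL}$ and $\tau=M_p/\sqrt\xi$, so Eq.~(\ref{minimal}) is the case of equality. More generally, if $\tau$ is near the Planck scale, a TeV gauge boson requires
\[
\frac{g}{\sqrt k}\left(\frac ge\right)^{k-1}\lesssim10^{-15}.
\]
The small coupling of Ref.~\cite{Oda} is thus unavoidable at $k=1$, and with heavy scalars it can be traded only for rank.

For at most $k$ U(1) factors with a common coupling $g$ and charges at most $q$, we have $e\le gq\sqrt k$, and so
\begin{equation}
M\ge\frac{g\tau}{\sqrt3\,q^{k-1}k^{k/2}} .
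\end{equation}
In the model of Section 2, $\Lambda\le(k-1)\lambda_+/4$, which gives $\tau\ge|v|/\sqrt{\kappa k}$. Comparison with (\ref{main}) shows that, at fixed $\kappa$ and $\xi_\pm$, this model is optimal up to a factor of order $\sqrt k/\eta=e^{o(k)}$. Numerically, with $g=0.1$, $q=2$ and $\tau\ge M_p/4$, no model with fourteen or fewer factors has a massive vector below 40 TeV. Note that our gain over the clockwork is at fixed $q$. At fixed $e/g\gg1$, the bound (\ref{bound}) shows that the ordinary chain already has nearly the best exponent.

The inequality (\ref{Lip}) also shows that light vectors are insensitive to the potential. We state the result in units with $|v|=1$.

\medskip\noindent
\emph{Let $W$ be any invariant quartic with $\delta\equiv\max_{|\phi|=1}|W|\le\mu^4/(2000\Lambda)$. For some $|c|\le\delta$, the potential $\tilde V=V+W-c|\phi|^4$ has a gapped flat vacuum $\tilde v$ of unit length. Each gauge boson mass at $\tilde v$, however small, lies between $4/5$ and $5/4$ times its value at $v$.}
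\medskip

The constant $c$ only readjusts the cosmological constant. For the proof we use Banach's theorem \cite{Banach}: on a Euclidean space, a symmetric multilinear form has the same norm as its homogeneous polynomial. In particular $\epsilon\equiv\mu^2/\Lambda\le12$.

Consider the unit vectors $\phi$ at a distance $r\le\epsilon/40$ from $Gv$. Write $\phi=p\cos\theta+\zeta\sin\theta$, where $p$ is a nearest point and $\zeta$ is a unit vector orthogonal to $p$ and $\mathfrak gp$. We have $r\le0.3$, $\cos^2\theta\ge0.91$ and $0.97r^2\le\sin^2\theta\le r^2$. Expanding the quartic,
\[
V(\phi)\ge\tfrac12\mu^2\cos^2\theta\sin^2\theta-5\Lambda\sin^3\theta\ge\tfrac14\mu^2r^2 .
\]
Let $\tilde v$ minimize $V+W$ on this set, and let $r$ and $p$ now refer to $\tilde v$. Then $\mu^2r^2/4\le W(p)-W(\tilde v)\le4\delta r$, so $r\le0.008\,\epsilon$. The minimum is therefore interior, and it is a flat vacuum of $\tilde V$ for $c=(V+W)(\tilde v)$. Furthermore,
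\[
\|\tilde V''(\tilde v)-V''(p)\|\le24\Lambda r+24\delta<\mu^2/2 .
\]

Since $\tau^{-2}\le20/\epsilon$, we have $r/\tau<1/5$. Applying (\ref{Lip}) to $\tilde v$ and $\exp(tX)\tilde v$ gives $|Xp|\le\frac54|X\tilde v|$ for all $X$. Hence $\tilde V''(\tilde v)$ has at least as many dilaton and Goldstone zero modes as $V''(p)$. By the last display all its other eigenvalues exceed $\mu^2/2$, so $\tilde v$ is gapped.

Its scale (\ref{tau}) obeys $\tilde\tau^{-2}\le16(\Lambda+2\delta)/\mu^2+1\le31/\epsilon$, so $r/\tilde\tau<1/5$ as well. The point $\tilde v$ is the nearest point of $G\tilde v$ to $p$, and exchanging the two orbits gives $|X\tilde v|\le\frac54|Xp|$. The min-max principle completes the proof.

\section{Spontaneous generation of the hierarchy}

Both the clockwork and the model of Section 2 contain a long list of fields with specially chosen charges. The bound (\ref{bound}) demands only a large rank, and we now show that the rest can be left to the potential. It is known in invariant theory that the weights of three-index tensors can be exponentially close to linear dependence \cite{FR}. Our task is to find a stable vacuum that selects such weights.

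Take $G={\rm U}(1)_{B-L}\times{\rm U}(n)$ with $n\ge2$. A generator consists of a B-L angle $\beta$ and a Hermitian matrix $\Theta$, and has squared norm $\beta^2/g_{BL}^2+{\rm tr}\,\Theta^2/g_n^2$. The scalars are a real singlet $\chi$, a complex adjoint $\Sigma$, two fundamentals $s$ and $u$, and a tensor $T:\mathbb C^n\to{\rm Sym}^2\mathbb C^n$. Only $u$ carries B-L charge, equal to 1. We normalize them by $|\phi|^2=\chi^2+\|\Sigma\|^2+\|T\|^2+|s|^2+|u|^2$, using Hilbert-Schmidt norms.

The potential is $V=\sum_{i=1}^6\lambda_i\|E_i\|^2$, with arbitrary $\lambda_i>0$ and
\begin{align}
E_1&=\Sigma^\dagger\Sigma-\chi^2{\bf 1},&E_2&=T^\dagger T+ss^\dagger-\chi^2{\bf 1},\nonumber\\
E_3&=\omega(\Sigma\otimes{\bf 1})T-T\Sigma,&E_4&=\Sigma s-\chi s,\\
E_5&=(u^\dagger\otimes{\bf 1})T,&E_6&=u^\dagger u-\chi^2 .\nonumber
\end{align}
No coefficient depends on $n$. For definiteness we take $\omega=e^{2\pi i\alpha}$ with $\alpha=(\sqrt5-1)/2$. From $|l^2+lj-j^2|\ge1$ it follows that $j\alpha$ is at least $1/(3j)$ away from every integer $l$, and hence
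\begin{equation}
|\omega^j-1|\ge1/n\qquad(1\le|j|\le n).
\label{omega}
\end{equation}
This choice is not a tuning. With $b/n$ on the right-hand side, the inequality fails only for a fraction $O(b)$ of all phases.

Let us solve $V=0$. If $\chi=0$, all fields vanish, so we rescale to $\chi=1$. Then $\Sigma$ is unitary. Denote its eigenspaces by ${\cal E}_z$. The equation $E_3=0$ and the symmetry of $T$ imply
\[
T{\cal E}_z\subset{\rm Sym}^2{\cal E}_{z/\omega}.
\]
Since $\omega$ is not a root of unity, every sequence of eigenvalues $z,z/\omega,\dots$ has a last member, and $T$ annihilates its eigenspace. By $E_2=0$, a vector $y$ with $Ty=0$ satisfies $y=s(s^\dagger y)$. Thus $|s|=1$, that eigenspace is $\mathbb Cs$, and $E_4=0$ makes its eigenvalue 1.

The spectrum is therefore a single sequence $1,\omega,\omega^2,\dots$. Moreover $T$ is an isometry on $s^\perp$, so by induction every eigenspace is one-dimensional. After using $E_5=E_6=0$ and a gauge transformation, we arrive at
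\begin{equation}
\Sigma e_j=\omega^je_j,\qquad Te_0=0,\qquad Te_j=e_{j-1}\otimes e_{j-1}\ \ (j\ge1),\qquad s=e_0,\qquad u=e_{n-1},
\label{vac}
\end{equation}
in an orthonormal basis $e_0,\dots,e_{n-1}$. This global minimum is unique up to gauge transformations and real rescalings. In general $|v|^2=(2n+2)\chi^2$.

To see that it is gapped, consider a fluctuation at $\chi=1$ and put $\varepsilon^2=\sum_i\|\delta E_i\|^2$. We first add zero modes to simplify it. A rescaling sets $\delta\chi=0$. The off-diagonal generators bring $\delta\Sigma$ to the form $\Sigma\,(N+i\,{\rm diag}\,r_j)$, with $N$ Hermitian and $r_j$ real. The $n+1$ diagonal generators make the fluctuations of the non-zero components of $s$, $T$ and $u$ real. With constants independent of $n$, we then find the following.
\begin{itemize}
\item $\delta E_1=2N$ gives $\|N\|=O(\varepsilon)$.
\item Up to terms of norm at most $2\|N\|$, the components of $\delta E_3$ are
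\[
(\omega^{a+1}-\omega^c)\,\delta T^{ab}_c+i\omega^c(r_{c-1}-r_c)\,\delta_{a,c-1}\delta_{b,c-1}.
\]
The two terms never occur in the same component. Hence $\sum_c(r_{c-1}-r_c)^2=O(\varepsilon^2)$. By (\ref{omega}) and the symmetry in $a,b$, the part of $\delta T$ with $(a,b)\ne(c-1,c-1)$ has norm $O(n\varepsilon)$.
\item $\delta E_4=(\Sigma-1)\delta s+\Sigma Ne_0+ir_0e_0$ gives $r_0=O(\varepsilon)$, and so $|r|=O(n\varepsilon)$. It also bounds the part of $\delta s$ orthogonal to $e_0$ by $O(n\varepsilon)$.
\item The diagonal of $\delta E_2$ bounds $\delta s_0$ and the remaining part of $\delta T$ by $O(\varepsilon)$.
\item $\delta E_5$ bounds the part of $\delta u$ orthogonal to $e_{n-1}$ by $O(n\varepsilon)$, and $\delta E_6$ gives $\delta u_{n-1}=O(\varepsilon)$.
\end{itemize}
The whole fluctuation has norm $O(n\varepsilon)$. Adding zero modes can only lengthen a vector orthogonal to them, so
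\begin{equation}
\mu^2\ge C\,(\min_i\lambda_i)\,\chi^2/n^2
\end{equation}
for an absolute constant $C>0$.

Now consider a diagonal generator $\Theta={\rm diag}\,\theta_j$. The non-zero components of $s$, $T$ and $u$ have charges $\theta_0$, $2\theta_{j-1}-\theta_j$ and $\theta_{n-1}+\beta$. These form a clockwork chain, now selected by the vacuum. The generator with $\theta_j=2^j$ and $\beta=-2^{n-1}$ acts on $s$ alone, and therefore
\begin{equation}
\boxed{\ 0<M_B\le2^{1-n}g_{BL}\,\chi\le\frac{2^{1-n}g_{BL}M_p}{\sqrt{(2n+2)\xi_-}}\ }.
\label{Un}
\end{equation}
The mass is non-zero because no generator annihilates (\ref{vac}).

For generators with $\beta=0$, the diagonal and off-diagonal parts of $\Theta$ move the vacuum in orthogonal directions. The off-diagonal part moves $\Sigma$ by at least $\chi\|\Theta_{\rm off}\|/n$, according to (\ref{omega}). The diagonal part moves $T$ and $u$ by at least $\chi|\theta|/2$. All the other vectors thus have masses of at least $g_n\chi/n$. As in Section 3, the light eigenvector is then exponentially close to the trial one, and
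\[
g_{\rm eff}^{-2}\simeq g_{BL}^{-2}+\tfrac43g_n^{-2}.
\]
For $n=46$, $g_{BL}=0.3$ and $\xi_-=1$, Eq.~(\ref{Un}) gives $M_B<2.2$ TeV.

The potential above is not the most general one. However, at fixed $\lambda_i$ we have $\Lambda=O(n)$ and $\mu^2/|v|^2\ge{\rm const}\times n^{-3}$. By the last result of Section 4, the exponential suppression survives every gauge-invariant quartic perturbation of size up to ${\rm const}\times n^{-7}$. This estimate is too crude to be useful at $n=46$, but it proves that (\ref{Un}) hides no exponential tuning.

\section{One-loop effects}

Since the light vector couples to Planck-mass states, one should check that loops do not make it heavy. We do this for the Abelian model. As in Ref.~\cite{Oda}, the metric is not quantized. We assume that the vacuum persists with the cosmological constant readjusted, and $v_a$ now denotes the corrected expectation values.

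The vector mass matrix is the second derivative of the effective action with respect to a constant gauge field $a_\mu^x$. Let us see how this field enters.

An operator that changes the B-L number of the fermions by an integer $l\ne0$ must contain a net number $n_a$ of each $\Phi_a$, with $\sum_an_aQ_{ax}=-l\,\delta_{xx_*}$. Contracting with $w$ gives
\begin{equation}
|n_0|=|l\,w_{x_*}|\ge P/k .
\label{select}
\end{equation}
No renormalizable operator of this kind exists. The fermionic B-L current is thus separately conserved, and the constant $a_\mu^{x_*}$ can be removed from the fermion terms by a phase rotation. The background then appears only through $b_{a\mu}=(Qa_\mu)_a$ in the scalar kinetic terms. To every order, the mass matrix has the form
\begin{equation}
Q^TZQ ,
\label{QZQ}
\end{equation}
where $Z$ is the second derivative with respect to independent sources $b_a$. At the tree level $Z={\rm diag}\,v_a^2$.

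To compute $Z$, we work in Euclidean space and Landau gauge, with $\Phi_a=(v_a+h_a+i\pi_a)/\sqrt2$. The terms that contain $b$ and are quadratic in the fluctuations are
\[
\sum_a\left[\tfrac12b_a^2(h_a^2+\pi_a^2)+2h_a\,b_a\cdot\bigl(\partial\pi_a+v_a(QA)_a\bigr)\right].
\]
Let the radial mass matrix be ${\cal M}^2=O\,{\rm diag}(m_s^2)\,O^T$. Let $X_j$ be the normalized vector eigenstates, with masses $M_j$, and put $c_{aj}=(QX_j)_a$. The propagators of $h$ and of the transverse part of $QA$ are
\[
\Pi_{ab}=\sum_s\frac{O_{as}O_{bs}}{p^2+m_s^2},\qquad\Gamma_{ab}=\sum_j\frac{c_{aj}c_{bj}}{p^2+M_j^2}.
\]
In $D$ dimensions the seagull and bubble diagrams give
\[
\delta Z_{ab}=\int\frac{d^Dp}{(2\pi)^D}\left[\Bigl(1-\frac4D\Bigr)\delta_{ab}\Pi_{aa}-4\Bigl(1-\frac1D\Bigr)v_av_b\,\Pi_{ab}\Gamma_{ab}\right].
\]
After $\overline{\rm MS}$ subtraction at the scale $\bar\mu$, this becomes
\begin{equation}
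\delta Z_{ab}=\frac{\delta_{ab}{\cal M}^2_{aa}}{32\pi^2}+\frac{v_av_b}{16\pi^2}\sum_{s,j}O_{as}O_{bs}c_{aj}c_{bj}\left(3L_{sj}+\frac12\right),
\end{equation}
with
\[
L_{sj}=\int_0^1dt\,\ln\frac{tm_s^2+(1-t)M_j^2}{\bar\mu^2}.
\]

The light vector contributes negligibly, because $c_{a1}^2\le M_B^2/v_a^2$. For the other terms we use $\sum_sO_{as}O_{bs}=\delta_{ab}$, $\sum_jc_{aj}^2\le e^2$ and ${\cal M}^2_{aa}=2\lambda_{aa}v_a^2$. The matrix $\delta Z_{ab}/(v_av_b)$ then has operator norm at most
\begin{equation}
\frac1{16\pi^2}\left[\max_a\lambda_{aa}+e^2\max_{s,\,j\ge2}\Bigl|3L_{sj}+\frac12\Bigr|\right].
\end{equation}
In the example (\ref{example}), $e^2\le0.64$ and the heavy vector masses lie between $0.007M_p$ and $0.8M_p$. At $\bar\mu=0.1M_p$ we get $|3L_{sj}+\frac12|<19$, and the norm is below $0.1$.

By (\ref{QZQ}) and the min-max principle, the one-loop correction to $M_B$ is therefore multiplicative and small. The kinetic matrix $K$ receives its usual logarithmic corrections, which act multiplicatively as well.

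\section{Discussion}

We have seen that tree-level breaking of B-L by dilaton gravity can give a TeV gauge boson without a very small coupling. The price is a reduction of the rank by many units, and the bound (\ref{bound}) shows that this price must be paid in any model whose scalars, apart from the dilaton, are all heavy. For bounded U(1) charges, the smallest possible mass is determined up to a subexponential factor. An exponential hierarchy can also be produced by a single non-Abelian factor with five scalar multiplets.

Several things have not been achieved. As in Ref.~\cite{Oda}, the B-L scale here means the mass of the gauge boson, and the Higgs mass parameter must be adjusted to about $10^{-32}M_p^2$. In our models the heavy vectors couple to quarks, so this adjustment is not protected against loops. The cosmological constant is tuned as well.

By (\ref{select}), a Majorana mass in the example (\ref{example}) needs an operator with about $10^{12}$ scalar fields. The neutrinos are therefore Dirac particles. This predicts the absence of neutrinoless double beta decay, but leaves their small masses unexplained.

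Perturbation theory requires $gq\sqrt k\lesssim1$ in the Abelian model, and couplings that decrease as a power of $n$ in the U$(n)$ model. We have not computed loops in the latter. Finally, the bound (\ref{bound}) is a tree-level statement about neutral vectors in a gapped vacuum. It would be of interest to extend it to charged vectors, and to find a version of the U$(n)$ model whose scalar gap does not decrease with $n$.

\end{document}
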